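\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Rigidity of distal actions without strong ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the weak equivalence class of a distal system remembers about the system, for an arbitrary countable group and with no strong ergodicity assumption. Two ergodic distal systems, or more generally two ergodic weakly compact ones, are weakly equivalent if and only if they are elementarily equivalent, if and only if their products with a trivial action are approximately conjugate. The proof rests on a structure theorem, valid for locally compact groups, which identifies the weakly compact, stably existentially closed extensions with those generated by a hyperfinite quotient. We also show that an action of a free group is weakly compact exactly when it is an approximate factor of the profinite completion times a trivial action.
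\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{distal} measure-preserving systems of Furstenberg~\cite{Fu} and Zimmer~\cite{Zi1,Zi2} are those built from a point by a transfinite sequence of compact extensions. They include all compact and profinite systems. A wider class, that of \emph{weakly compact} systems, was isolated by Ozawa and Popa~\cite{OP} in their work on Cartan subalgebras. It contains all actions of amenable groups and, by a result of Chifan and Peterson (see \cite{CF}), all ergodic distal systems.

Following Kechris~\cite{Ke1}, we write $X<_wY$, and say that $X$ is \emph{weakly contained} in $Y$, if the finite statistics of $X$ can be simulated in $Y$. Mutual weak containment is called \emph{weak equivalence}. In the language of continuous logic, it is equality of existential theories. Aaserud and Popa~\cite{AP} studied two finer relations. The first is conjugacy of ultrapowers, which (if one allows arbitrary ultrafilters) is \emph{elementary equivalence}. The second, finer still, is \emph{approximate conjugacy}: there are isomorphisms of measure spaces $\theta_n\colon Y\to X$ such that
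\[
\mu\{y:\theta_n(\gamma y)\ne\gamma\theta_n(y)\}\to0\quad\text{for every group element }\gamma .
\]
If the $\theta_n$ are only required to preserve the measure, we call $X$ an \emph{approximate factor} of $Y$.

Weak equivalence is known to imply these finer relations at two opposite extremes. The first is the amenable one. The Rokhlin lemma of Ornstein and Weiss~\cite{OW} makes all free actions of an infinite amenable group approximately conjugate, and Elek~\cite{El} and Giraud~\cite{Gi} extended this to hyperfinite actions with a given stabilizer distribution. The second is the strongly ergodic one. Extending a theorem of Ab\'ert and Elek~\cite{AE}, Ioana and Tucker-Drob~\cite{ITD} showed that a strongly ergodic system factors onto every distal system that it weakly contains. Ibarluc\'ia and Tsankov~\cite{IT} then proved that strongly ergodic distal systems are coalescent, and that weak equivalence between them is isomorphism.

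The method of \cite{IT} is to place distal factors in the algebraic closure of the empty set. It cannot work without strong ergodicity, as that closure is already trivial for an irrational rotation. Nor is there a Rokhlin lemma for a general distal system. Our first theorem is a classification that needs neither hypothesis. We write $I$ for the unit interval with the trivial action.

\begin{theorem}\label{th:i:equiv}
Let $\Gamma$ be a countable group and let $X$ and $Y$ be ergodic $\Gamma$-systems that are distal or, more generally, weakly compact. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are weakly equivalent.
\item $X$ and $Y$ are elementarily equivalent.
\item $X\times I$ and $Y\times I$ are approximately conjugate.
\end{enumerate}
\end{theorem}

The factor $I$ cannot be omitted, even for profinite systems (Appendix~\ref{sec:example}). In the one-sided version of the theorem, nothing is assumed about the ambient system.

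\begin{theorem}\label{th:i:factor}
Let $X$ be a weakly compact system and let $Y$ be any system. Then $X<_wY\times I$ if and only if $X$ is an approximate factor of $Y\times I$.
\end{theorem}

For strongly ergodic systems the approximations become exact, and we get back the theorems of \cite{AE,ITD,IT} quoted above (Corollary~\ref{c:se}).

Both results come from a structure theorem for extensions $\pi\colon W\to Y$. We call $\pi$ \emph{weakly split} if every existential condition with parameters in $Y$ that holds in $W$ also holds in $Y\times I$. We call it \emph{hyperfinitely generated} if there is a map $\lambda\colon W\to\N^\N$, sending orbits into classes of the hyperfinite relation of eventual equality, such that $w$ is determined by $\pi(w)$ and the class of $\lambda(w)$. We call it \emph{approximately trivial} if $W\times I$ and $Y\times I$ are approximately conjugate over $Y$. The working definitions are in Sections~\ref{sec:framework}--\ref{sec:structure}.

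\begin{theorem}\label{th:i:structure}
For an extension $W\to Y$ of arbitrary systems, the following are equivalent:
\begin{enumerate}
\item It is weakly compact and weakly split.
\item It is hyperfinitely generated.
\item It is approximately trivial.
\end{enumerate}
\end{theorem}

Thus hyperfiniteness is the only reason for which a distal system can be weakly contained in $Y$ without being a factor of it. The theorem is a relative counterpart of the result of Jones and Schmidt~\cite{JS} that a failure of strong ergodicity produces a hyperfinite quotient.

To pass from one-sided to two-sided statements we need a replacement for coalescence, which fails for distal systems in general \cite{PW}.

\begin{theorem}\label{th:i:core}
Let $X$ be weakly compact. Every extension $W\to X$ with $W<_wX\times I$ is weakly split. Every factor map between weakly equivalent, ergodic, weakly compact systems induces an elementary embedding of measure algebras.
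\end{theorem}

In particular, every endomorphism of an ergodic distal system is elementary. It also follows that an ergodic, weakly compact system that weakly contains all systems is existentially closed. For profinite completions this was shown in \cite{BHI,GST}.

For groups with Kechris's property MD, such as free groups, weak compactness is exactly the condition under which Theorem~\ref{th:i:factor} holds. This gives a concrete description of the class of Ozawa and Popa.

\begin{theorem}\label{th:i:MD}
Let $\Gamma$ have property MD and let $\widehat\Gamma$ be its profinite completion. A $\Gamma$-system is weakly compact if and only if it is an approximate factor of $\widehat\Gamma\times I$.
\end{theorem}

We do not know exactly when the trivial factor is needed.

\begin{question}
Which ergodic, weakly compact systems $X$ are approximately conjugate to $X\times I$?
\end{question}

The proofs are probabilistic. We regard weak compactness as the existence of almost equivariant noisy channels, and we turn almost invariant densities into almost invariant functions by \emph{correlated sampling}, a device borrowed from theoretical computer science \cite{KT,Ho,AS}. To obtain isomorphisms we develop a bijective form of it. Stabilization by $I$ goes back to Kechris and Tucker-Drob (see \cite{TD}), and we remove it from first-order statements with a theorem of Ben Yaacov, Ibarluc\'ia and Tsankov~\cite{BIT}. Logic enters only at that last step. As a result, Theorems~\ref{th:i:factor} and~\ref{th:i:structure} and all of Section~\ref{sec:rigidity} hold for locally compact groups, a case left untreated in \cite{IT}.

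Section~\ref{sec:framework} sets up weak containment in terms of joinings, and Section~\ref{sec:wc} collects what we need about weak compactness. Theorem~\ref{th:i:structure} is proved in Section~\ref{sec:structure}. Its dynamical consequences are drawn in Section~\ref{sec:rigidity} and its model-theoretic ones in Section~\ref{sec:logic}. Section~\ref{sec:MD} deals with property MD, and the appendix contains the counterexample.

\section{A framework for approximate equivariance}\label{sec:framework}

\subsection{Defects}
We fix a locally compact, second countable group $G$ and a probability measure $\rho$ on $G$ equivalent to Haar measure. When the group is assumed countable, we call it $\Gamma$. A \emph{system} is a measure-preserving Borel action of $G$ on a standard probability space. All these measures are denoted by $\mu$, and null sets are ignored. The fiber measures of an extension $W\to Y$ are denoted by $\mu_y$. We freely identify $I$ with $I^2$ or $I^\N$. A \emph{density} is a non-negative function of integral $1$, identified with the measure that it defines. Unless we say otherwise, $\|\cdot\|$ is the $L^1$-norm, or the corresponding norm on measures.

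Let $f$ be a Borel map from a system $X$ to a standard Borel $G$-space (spaces such as $\N$ carry the trivial action), and let $h\in L^1(X)$. We put
\[
\delta(f)=(\rho\times\mu)\{(g,x):f(gx)\ne gf(x)\},\qquad
\delta_1(h)=\int\|h\circ g-h\|\,d\rho(g).
\]
If $\theta$ preserves the measure, then $\delta(f\circ\theta)\le\delta(f)+\delta(\theta)$. If it is also invertible, then $\delta(\theta^{-1})=\delta(\theta)$.

\begin{defn}
$X$ is an \emph{approximate factor} of $Y$ if there are measure-preserving maps $\theta\colon Y\to X$ with $\delta(\theta)$ arbitrarily small. If they can be taken invertible, $X$ and $Y$ are \emph{approximately conjugate}. An extension $W\to Y$ is \emph{approximately trivial} if there are isomorphisms of measure spaces $\Theta\colon W\times I\to Y\times I$, commuting with the maps to $Y$, with $\delta(\Theta)$ arbitrarily small.
\end{defn}

These notions do not depend on $\rho$, and for countable groups they are those of the introduction.

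\subsection{Weak containment and weakly split extensions}
Let $\alpha_n,\beta_n\colon\Omega_n\to S$ be measure-preserving maps into a fixed standard probability space. We write $\alpha_n\sim\beta_n$ if $\mu(\alpha_n^{-1}A\mathbin\triangle\beta_n^{-1}A)\to0$ for every Borel $A\subseteq S$. It is enough to check this on a generating family. Approximation by simple functions shows that then $\|f\circ\alpha_n-f\circ\beta_n\|\to0$ for every $f\in L^1(S)$. Likewise, $d(f\circ\alpha_n,f\circ\beta_n)\to0$ in measure for every Borel map $f$ from $S$ to a separable metric space.

A sequence of measure-preserving maps $\phi_n\colon Y\to X$ between systems is \emph{asymptotically equivariant} if
\[
(g,\phi_n(gy))\sim(g,g\phi_n(y))\quad\text{as maps }G\times Y\to G\times X .
\]
For countable groups, $X<_wY\times I$ if and only if there is an asymptotically equivariant sequence $Y\times I\to X$. Indeed, given a finite partition of $X$, one simulates it in $Y\times I$, corrects the measures of the cells, and maps each cell onto its counterpart. For non-discrete groups we take this as the definition.

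\begin{defn}
An extension $\pi\colon W\to Y$ is \emph{weakly split} if there is an asymptotically equivariant sequence $\sigma_n\colon Y\times I\to W$ with $\pi\sigma_n(y,u)=y$. We denote by $\cS(Y,X)$ the set of joinings $\nu$ of $Y$ and $X$ such that $(Y\times X,\nu)\to Y$ is weakly split.
\end{defn}

Note that $\sigma_n(y,\cdot)$ has law $\mu_y$ for almost every $y$. We give the set of couplings of $Y$ and $X$ the topology of convergence on rectangles, which is compact and metrizable.

\begin{lemma}\label{l:limit}
Let $\phi_n\colon Y\times I\to X$ be asymptotically equivariant, and suppose that the laws $\nu_n$ of $(y,\phi_n(y,u))$ converge to $\nu$. Then $\nu\in\cS(Y,X)$.
\end{lemma}

\begin{proof}
For every rectangle $D$, the function $g\mapsto\nu_n(g^{-1}D)-\nu_n(D)$ tends to $0$ in $L^1(\rho)$. So the stabilizer of $\nu$ is a conull subgroup, and $\nu$ is a joining.

Let $(P_m)$ be an increasing, generating sequence of finite partitions of $X$. For $A\in P_m$, the functions $y\mapsto\nu_{n,y}(A)$ converge weakly in $L^2(Y)$ to $y\mapsto\nu_y(A)$. By Mazur's lemma, there is a finite convex combination $\nu'$ of the $\nu_n$, $n\ge m$, with
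\[
\int\sum_{A\in P_m}|\nu'_y(A)-\nu_y(A)|\,d\mu(y)<1/m .
\]
By cutting $I$ into intervals and using one of the $\phi_n$ on each, we realize $\nu'$ by a map $\phi'_m\colon Y\times I\to X$. The sequence $(\phi'_m)$ is asymptotically equivariant.

Using a further coordinate of $I$, define $\psi_m(y,\cdot)$ in two steps. First choose a cell of $P_m$ according to $\nu_y$, optimally coupled with the cell of $\phi'_m(y,\cdot)$. Then choose a point of that cell according to $\nu_y$. The map $\psi_m(y,\cdot)$ has law $\nu_y$, and $\psi_m\sim\phi'_m$. Hence
\[
(g,\psi_m(gy,u))\sim(g,\phi'_m(gy,u))\sim(g,g\phi'_m(y,u))\sim(g,g\psi_m(y,u)),
\]
and we can take $\sigma_m(y,u)=(y,\psi_m(y,u))$.
\end{proof}

The lemma shows that in the definition of a weakly split extension it suffices to have $\pi\sigma_n(y,u)\sim y$. For countable groups, this is the formulation by existential conditions used in the introduction.

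We identify a joining $\nu$ of $Y$ and $X$ with its Markov operator $T\colon L^2(X)\to L^2(Y)$, given by $Tf(y)=\int f\,d\nu_y$.

\begin{lemma}\label{l:semigroup}
The set $\cS(Y,X)$ is convex and closed, and it is non-empty if and only if $X<_wY\times I$. If $T\in\cS(Y,X)$ and $T'\in\cS(X,V)$, then $TT'\in\cS(Y,V)$.
\end{lemma}

\begin{proof}
Convexity follows by cutting $I$ in two. Closedness follows from Lemma~\ref{l:limit} applied to a diagonal sequence, and the criterion for non-emptiness follows from that lemma and compactness.

Let $\phi_n\colon Y\times I\to X$ and $\psi_m\colon X\times I\to V$ realize $T$ and $T'$. Then $\psi_m(\phi_n(y,u),u')$ realizes $TT'$. For fixed $m$ and $n\to\infty$, we have
\[
\psi_m(\phi_n(gy,u),u')\sim\psi_m(g\phi_n(y,u),u').
\]
Moreover, the pair $\big(\psi_m(g\phi_n(y,u),u'),\,g\psi_m(\phi_n(y,u),u')\big)$ has the same law as $\big(\psi_m(gx,u'),\,g\psi_m(x,u')\big)$. So the composites are asymptotically equivariant if $n$ grows fast enough with $m$.
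\end{proof}

If $X$ and $Y$ are extensions of $Z$, we write $X<_ZY$ when $\cS(Y,X)$ contains a joining over $Z$. This is weak containment of $X$ in $Y\times I$ relative to $Z$. It is transitive by Lemma~\ref{l:semigroup}.

\section{Generalities on weakly compact extensions}\label{sec:wc}

We use the $L^1$ form of the definition of Ozawa and Popa. For the relative version, and for its equivalence with co-amenability of the inclusion of crossed products, see \cite{CF}.

\begin{defn}
A \emph{kernel} for an extension $W\to Y$ is a density on $W\times_YW$ both of whose marginals are $\mu$. The extension is \emph{weakly compact} if it has kernels $k_n$ such that $\delta_1(k_n)\to0$ and the two coordinates satisfy $w\sim w'$ under the measures $k_n$. A system is \emph{weakly compact} if it is a weakly compact extension of a point.
\end{defn}

For example, $I$ is weakly compact: let $k_n$ be uniform on the pairs that lie in a common dyadic interval of length $2^{-n}$. The next criterion says that the second coordinate may be taken in any system.

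\begin{lemma}\label{l:channel}
Let $W\to Y$ and $V_n\to Y$ be extensions. Let $a_n$ be densities on $W\times_YV_n$ with first marginal $\mu$ and $\delta_1(a_n)\to0$. Suppose that for every $A$ in a generating family of subsets of $W$, there are $B_n\subseteq V_n$ with $\int|1_A(w)-1_{B_n}(v)|\,a_n\,d\mu\to0$. Then $W\to Y$ is weakly compact.
\end{lemma}

\begin{proof}
Fix $n$ and drop it from the notation. For $v,w,w'$ over $y$, put
\[
b(v)=\int a(w,v)\,d\mu_y(w),\qquad k(w,w')=\int\frac{a(w,v)\,a(w',v)}{b(v)}\,d\mu_y(v),
\]
with $0/0=0$. This is the law of two samples of $w$ that are conditionally independent given $v$, so $k$ is a kernel. Under $k$, the probability that $1_A(w)\ne1_A(w')$ is at most $2\int|1_A-1_B|\,a\,d\mu$. Finally, non-negative integrable functions satisfy
\[
\Big\|\frac{f\otimes f}{\|f\|}-\frac{f'\otimes f'}{\|f'\|}\Big\|\le3\|f-f'\| .
\]
Taking $f=a(\cdot,v)$ and $f'=a(g\,\cdot,gv)$ in $L^1(\mu_y)$ and integrating, we get $\delta_1(k)\le3\delta_1(a)$.
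\end{proof}

\begin{prop}\label{p:permanence}\leavevmode
\begin{enumerate}
\item If $X\to Z$ is weakly compact and $W$ is any joining of $X$ and $Y$ over $Z$, then $W\to Y$ is weakly compact. In particular, $X\to Z'$ is weakly compact for every intermediate factor $Z'$.
\item A joining of countably many weakly compact systems is weakly compact.
\item An approximate factor of a weakly compact system is weakly compact.
\end{enumerate}
\end{prop}

\begin{proof}
Each item follows from Lemma~\ref{l:channel}.

(i) Take $V_n=Y\times_ZX$ and $a_n((y,x),(y,x'))=k_n(x,x')$, and test on rectangles.

(ii) For a joining of $X_1,X_2,\dots$, take $V_n=X_1\times\dots\times X_n$ and $a_n=\prod_{i\le n}k^i(x_i,x'_i)$, where $k^i$ is far out in the sequence of kernels of $X_i$. Then $\delta_1(a_n)\le\sum_i\delta_1(k^i)$.

(iii) Let $\theta\colon V\to X$ preserve the measure, let $k$ be a kernel for $V$, and let $a$ be the law of $(\theta(v),v')$ under $k$. It is a density on $X\times V$, and $\delta_1(a)\le\delta_1(k)+2\delta(\theta)$. Choose first $\theta$ and then $k$, and take $B=\theta^{-1}A$.
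\end{proof}

For countable groups, the following is the result of Chifan and Peterson mentioned earlier. We include a proof that covers our setting.

\begin{prop}\label{p:distal}
If $X$ is ergodic and $X\to Z$ is distal, then $X\to Z$ is weakly compact.
\end{prop}

\begin{proof}
We argue by induction along a tower $(X_\alpha)$ of compact extensions with $X_0=Z$. At a limit stage, any finitely many sets are nearly measurable in an earlier system, and we lift a kernel from that system.

At a successor stage, by \cite{Zi1}, $X_{\alpha+1}$ is a skew product $X_\alpha\times_cK/L$, where $K$ is a compact metrizable group and $c\colon G\times X_\alpha\to K$ is a cocycle. Let $d$ be a $K$-invariant metric on $K/L$, and let $\kappa(s,s')$ be the density proportional to $\max(r-d(s,s'),0)$, where $r>0$. If $k_n$ are kernels witnessing that $X_\alpha\to Z$ is weakly compact, then $k_n\otimes\kappa$ is a kernel for $X_{\alpha+1}\to Z$, and
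\[
\delta_1(k_n\otimes\kappa)\le\delta_1(k_n)+\iint\big\|\kappa\big(c(g,x)\,\cdot,c(g,x')\,\cdot\big)-\kappa\big\|\,k_n(x,x')\,d\mu\,d\rho .
\]
Since $(g,x)\sim(g,x')$, we have $c(g,x)^{-1}c(g,x')\to1$ in measure. As $\kappa$ is continuous and $K$-invariant, the integral tends to $0$. It remains to let $r\to0$ slowly.
\end{proof}

\section{Weakly compact extensions and hyperfiniteness}\label{sec:structure}

In this section we prove Theorem~\ref{th:i:structure}.

\begin{defn}
An extension $\pi\colon W\to Y$ is \emph{hyperfinitely generated} if there are Borel maps $\lambda_n\colon W\to\N$ with $\sum_n\delta(\lambda_n)<\infty$ such that, for every $N$, the map $w\mapsto(\pi(w),(\lambda_n(w))_{n\ge N})$ is injective on a conull set.
\end{defn}

By the Borel--Cantelli lemma, the sequences $(\lambda_n(gw))$ and $(\lambda_n(w))$ are then eventually equal for almost every $(g,w)$.

\subsection{From densities to functions}
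The first lemma is the Poisson form of correlated sampling; compare \cite{AS}.

\begin{lemma}\label{l:sampling}
Let $q$ be a Borel function on $Y\times I$ such that $q(y,\cdot)$ is a density for almost every $y$. There is a Borel map $\lambda\colon Y\times I\to I$ such that $\lambda(y,\cdot)$ has law $q(y,\cdot)$, each $\lambda(\cdot,\omega)$ takes countably many values, and $\delta(\lambda)\le\delta_1(q)$.
\end{lemma}

\begin{proof}
Let $\omega\in I$ encode a Poisson process of Lebesgue intensity on $I\times\R_+\times\R_+$. Put $D_y=\{(u,s):s<q(y,u)\}$, a region of area $1$. Among the points $(u,s,t)$ of the process with $(u,s)\in D_y$, take the one with least $t$, and let $\lambda(y,\omega)=u$. The earliest point above $D_y\cup D_{gy}$ is uniformly distributed in that union. If it lies above the intersection, then $\lambda(gy,\omega)=\lambda(y,\omega)$. This fails with probability at most $|D_y\mathbin\triangle D_{gy}|=\|q(y,\cdot)-q(gy,\cdot)\|$.
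\end{proof}

We use it to reweight a weak splitting by an almost invariant density.

\begin{lemma}\label{l:tilt}
Let $V\to Y$ be weakly split by $(\sigma_n)$, and let $h$ be a density on $V$ with $\E(h\mid Y)=1$. There are Borel maps $\lambda_n\colon Y\times I\to I$, with each $\lambda_n(\cdot,\omega)$ countably valued, such that the following hold for $\tau_n(y,\omega)=\sigma_n(y,\lambda_n(y,\omega))$:
\begin{enumerate}
\item $\tau_n$ has law $h$.
\item $\limsup_n\delta(\lambda_n)\le\delta_1(h)$.
\item For every Borel $A\subseteq V$, the probability that $1_A(\tau_n(gy,\omega))\ne1_A(g\tau_n(y,\omega))$ is at most $\delta_1(h)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:sampling} to $q_n=h\circ\sigma_n$. Then (i) is immediate. Since $h(\sigma_n(gy,u))-h(g\sigma_n(y,u))\to0$ in $L^1$, we have $\delta_1(q_n)\to\delta_1(h)$, which gives (ii).

For (iii), let $E_n$ be the set of $(g,y,u)$ with $1_A(\sigma_n(gy,u))\ne1_A(g\sigma_n(y,u))$. Its measure tends to $0$. The $q_n$ all have the same distribution, so they are uniformly integrable. Therefore the probability $\int_{E_n}q_n$ that $(g,y,\lambda_n(y,\omega))\in E_n$ tends to $0$. Together with (ii), this proves (iii).
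\end{proof}

\begin{prop}\label{p:hyperfinite}
A weakly compact, weakly split extension $\pi\colon W\to Y$ is hyperfinitely generated.
\end{prop}

\begin{proof}
Let $(\sigma_n)$ be a weak splitting, and let $(P_m)$ be an increasing sequence of finite partitions of $W$ that separates points. Write $P_m(w)$ for the cell of $w$. Fix $m$, and choose a kernel $k$ such that $\delta_1(k)$ plus the $k$-probability of $P_m(w)\ne P_m(w')$ is less than $2^{-m}$.

The first projection $W\times_YW\to W$ is weakly split by $(w,u)\mapsto(w,\sigma_n(\pi w,u))$. Apply Lemma~\ref{l:tilt} to it with $h=k$. The pair $\big(w,\sigma_n(\pi w,\lambda_n(w,\omega))\big)$ has law $k$. Take $n$ large and choose $\omega$ by Fubini's theorem. We get a countably valued function $\ell_m=\lambda_n(\cdot,\omega)$ such that $\delta(\ell_m)<2^{-m}$ and
\[
P_m(w)=P_m\big(\sigma_n(\pi w,\ell_m(w))\big)
\]
outside a set of measure $2^{-m}$. Almost every $w$ satisfies this equality for all large $m$, and such a $w$ is determined by $\pi w$ and any tail of $(\ell_m(w))$.
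\end{proof}

\subsection{From functions to isomorphisms}
Next we need a bijective form of correlated sampling, with a bound that does not depend on the size of the alphabet. For a probability vector $p$ on a finite set $J$, let
\[
A_p=\{(j,s)\in J\times[0,1):s<p(j)\}.
\]
This set has measure $1$ for the product of counting and Lebesgue measure.

\begin{lemma}\label{l:greedy}
There is a random, jointly Borel family of maps $T_p\colon A_p\to I$ with the following properties. Each $T_p$ is almost surely an isomorphism of measure spaces. For all $p$ and $q$, the set of points of $A_p$ at which $T_q$ is undefined or differs from $T_p$ has expected measure at most $2\|p-q\|^{1/2}$.
\end{lemma}

\begin{proof}
Let $L=|J|$, identify $J\times[0,1)$ with the circle $\R/L\Z$, and view $I$ as an arc of that circle. Let $r_0,r_1,\dots$ be independent, uniform points of the circle. Start with $A^0_p=A_p$ and $B^0_p=I$. In round $n$, set $T_p(a)=a+r_n$ for all $a\in A^n_p$ such that $a+r_n\in B^n_p$. Remove these points and their images to obtain $A^{n+1}_p$ and $B^{n+1}_p$.

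The sets $A^n_p$ and $B^n_p$ have the same measure $\alpha_n$, and the conditional expectation of $\alpha_{n+1}$ given the earlier rounds is $\alpha_n-\alpha_n^2/L$. By Jensen's inequality and induction, $\E\alpha_n\le L/(L+n)$. So $\alpha_n\to0$ almost surely, which proves the first assertion.

Let $D=\|p-q\|$, which we may assume positive. Round $n$ acts on the pair of bits $(1_{A^n_p}(a),1_{B^n_p}(a+r_n))$ by replacing $(1,1)$ with $(0,0)$ and fixing the other three values. This map does not increase the Hamming distance. Consequently,
\[
|A^n_p\mathbin\triangle A^n_q|+|B^n_p\mathbin\triangle B^n_q|\le D\quad\text{for all }n .
\]
Given the earlier rounds, the points that are matched in round $n$ for $p$, but not in that round for $q$, therefore have expected measure at most
\[
\big(|A^n_p\setminus A^n_q|\,|B^n_p|+|A^n_p|\,|B^n_p\setminus B^n_q|\big)/L\le D/L .
\]
So for every $N$, the set in the statement has expected measure at most $ND/L+L/(L+N)$. Take $N=\lfloor LD^{-1/2}\rfloor$.
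\end{proof}

Given an extension $\pi\colon W\to Y$, call a Borel map $f\colon W\to S$ into a standard Borel space \emph{fiberwise injective} if $(\pi,f)$ is injective on a conull set $W_0$. Where such a map is invariant, the fiber measures that it induces agree exactly.

\begin{lemma}\label{l:exact}
Let $f$ be fiberwise injective and let $m_y=f_*\mu_y$. For almost every $(g,y)$ there is a Borel set $C\subseteq S$ such that $m_y|_C=m_{gy}|_C$ and, for $\mu_y$-almost every $w$, we have $f(gw)=f(w)$ if and only if $f(w)\in C$.
\end{lemma}

\begin{proof}
We may assume that $g_*\mu_y=\mu_{gy}$, and that these two fiber measures are carried by $W_0\cap\pi^{-1}(y)$ and $W_0\cap\pi^{-1}(gy)$. Let $F$ be the set of $w$ in the first set such that $gw$ is in the second and $f(gw)=f(w)$. Put $C=f(F)$. For Borel $B\subseteq C$, injectivity on the two fibers gives
\[
m_y(B)=\mu_y(F\cap f^{-1}B)=\mu_{gy}\big(g(F\cap f^{-1}B)\big)=m_{gy}(B).\qedhere
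\]
\end{proof}

\begin{prop}\label{p:trivial}
Let $\pi\colon W\to Y$ be an extension and let $\lambda\colon W\to\{0,1\}^\N$ be fiberwise injective. For every $\eps>0$ there is an isomorphism of measure spaces $\Theta\colon W\times I\to Y\times I$ over $Y$ with $\delta(\Theta)\le4\delta(\lambda)^{1/2}+\eps$.
\end{prop}

\begin{proof}
We cut $\lambda$ into blocks, apply Lemma~\ref{l:greedy} to each block, and then correct the measure. Fix a small $\eta>0$ and put $\eta_i=2^{-i}\eta$ for $i\ge1$. Throughout, $y=\pi w$ and $m_y=\lambda_*\mu_y$.

\emph{Step 1: the blocks.} Let $c_n(w)$ be the $m_y$-measure of the cylinder given by the first $n$ digits of $\lambda(w)$, and let $m_{w,n}$ be $m_y$ conditioned on that cylinder. Put $\cG=\{(g,w):\lambda(gw)=\lambda(w)\}$, and let $C$ be as in Lemma~\ref{l:exact}. By martingale convergence, along the cylinders around almost every point of $C$, the conditional measure of $C$ tends to $1$ for both $m_y$ and $m_{gy}$. These two measures agree on $C$. So, almost everywhere on $\cG$,
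\[
c_n(gw)/c_n(w)\to1\quad\text{and}\quad\|m_{gw,n}-m_{w,n}\|\to0 .
\]
Also $\|m_y-m_{gy}\|\le2(1-m_y(C))$, whence
\begin{equation}\label{eq:first}
\iint\|m_y-m_{gy}\|\,d\mu\,d\rho\le2\delta(\lambda).
\end{equation}
Choose $0=n_0<n_1<\cdots$ and a set $\cG'\subseteq\cG$ of measure at least $1-\delta(\lambda)-\eta$ on which, for all $i\ge1$,
\begin{equation}\label{eq:blocks}
\Big|\log\frac{c_{n_i}(gw)}{c_{n_i}(w)}\Big|\le\eta_{i+1}^2,\qquad\|m_{gw,n_i}-m_{w,n_i}\|\le\eta_{i+1}^2 .
\end{equation}
Let $\xi_i(w)$ be the block of digits of $\lambda(w)$ in positions $n_{i-1}+1,\dots,n_i$, and let $p_i(w)$ be the law of the $i$-th block under $m_{w,n_{i-1}}$. The vector $p_i(w)$ depends only on $y$ and the earlier blocks. It gives $\xi_i(w)$ the mass $t_i(w)=c_{n_i}(w)/c_{n_{i-1}}(w)$.

\emph{Step 2: a nearly uniform coordinate.} Independently for each $i$, choose a uniform $\vartheta_i\in[0,1)$ and a family $(T^i_p)$ as in Lemma~\ref{l:greedy} for the alphabet of the $i$-th block. Round $t_i(w)$ down to a number $\tilde t_i(w)$ of the form $\exp(\eta_i(k+\vartheta_i))$, $k\in\Z$. For $u=(u_i)_{i\ge1}\in I^\N$, define
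\[
a_i(w,u)=\big(\xi_i(w),u_i\tilde t_i(w)\big)\in A_{p_i(w)},\qquad v_i(w,u)=T^i_{p_i(w)}\big(a_i(w,u)\big),
\]
and let $v=(v_i)_{i\ge1}$.

Given $y$ and $(\xi_j,u_j)_{j<i}$, the point $a_i$ has density at most $e^{\eta_i}$ on $A_{p_i(w)}$. By Fubini's theorem, for almost all our random choices, the maps $T^i_{p_i(w)}$ are isomorphisms for almost every $w$. In that case one recovers $(\xi_1,u_1),(\xi_2,u_2),\dots$ successively from $(y,v)$, so $v$ is fiberwise injective for $W\times I^\N\to Y$. Moreover, the law of $v$ given $y$ has a density $h(y,\cdot)\le\prod_ie^{\eta_i}=e^\eta$ on $I^\N$.

We estimate the probability, over $(g,w,u)$ and the random choices, that $(g,w)\in\cG'$ and $v_i(gw,u)\ne v_i(w,u)$. On $\cG'$ the blocks of $w$ and $gw$ coincide, and $|\log(t_i(gw)/t_i(w))|\le2\eta_i^2$ by \eqref{eq:blocks}. Thus the two rounded values differ with probability at most $2\eta_i$. If they agree, then $a_i(gw,u)=a_i(w,u)$, and this point must lie in the exceptional set of Lemma~\ref{l:greedy} for $p_i(w)$ and $p_i(gw)$.

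On $\cG'$, both of these vectors are functions of $g$, $y$ and $\xi_1(w),\dots,\xi_{i-1}(w)$. We condition on those variables and use the bound on the density of $a_i$. For $i\ge2$, the two vectors are $\eta_i^2$-close by \eqref{eq:blocks}, so the contribution is at most $2e^\eta\eta_i$. For $i=1$, it is at most $2e^\eta(2\delta(\lambda))^{1/2}$, by \eqref{eq:first} and Jensen's inequality. Summing over $i$,
\[
\E\,\delta(v)\le\delta(\lambda)+3\eta+2e^\eta\eta+2e^\eta(2\delta(\lambda))^{1/2}.
\]
As $1+2\sqrt2<4$, for small $\eta$ we can fix the random choices so that $\delta(v)\le4\delta(\lambda)^{1/2}+\eps/2$.

\emph{Step 3: the measure.} By Lemma~\ref{l:exact} applied to $v$, almost everywhere on the set where $v(gw,u)=v(w,u)$ we have $h(gy,v(w,u))=h(y,v(w,u))$. Take one more coordinate $u_0\in I$. The map
\[
(w,u,u_0)\mapsto\big(y,\,v,\,u_0h(y,v)\big)
\]
then has defect $\delta(v)$. It is an isomorphism onto the set $D=\{(y,v,s):0\le s<h(y,v)\}$, equipped with the product measure. Over each $y$, the sets $D\cap\{s\ge1\}$ and $\{0\le s<1\}\setminus D$ are atomless and have the same measure, which is at most $e^\eta-1$. Move the first onto the second by a measurable family of measure-preserving bijections. The result is an isomorphism onto $Y\times I^\N\times I$ over $Y$. The defect has grown by at most $2(e^\eta-1)$, which is less than $\eps/2$ for small $\eta$.
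\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:i:structure}]
(i)$\Rightarrow$(ii) is Proposition~\ref{p:hyperfinite}. For (ii)$\Rightarrow$(iii), embed $\N^\N$ in $\{0,1\}^\N$ and apply Proposition~\ref{p:trivial} to $(\lambda_n)_{n\ge N}$, whose defect tends to $0$ as $N\to\infty$.

Assume (iii), and write $\Theta(w,u)=(\pi w,v(w,u))$. The maps $\Theta^{-1}$, followed by the projection to $W$, form a weak splitting. For weak compactness, choose $z$ uniformly in the dyadic interval of length $2^{-N}$ that contains $v(w,u)$, and let $a$ be the law of $(w,z)$. This is a density on $W\times I=W\times_Y(Y\times I)$, and $\delta_1(a)\le2\delta(\Theta)$. Every $A\subseteq W$ is measurable with respect to $(\pi w,v)$, so it is nearly measurable with respect to $(\pi w,z)$ when $N$ is large. Lemma~\ref{l:channel} now applies with $V_n=Y\times I$.
\end{proof}

\section{Coalescence and weak equivalence}\label{sec:rigidity}

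We first prove the relative form of the first assertion of Theorem~\ref{th:i:core}. The difficulty is that an approximate copy of $W$ inside $X\times I$ need not restrict to the identity on $X$. We make its restriction as independent of $X$ as possible, and then condition it to be near the identity.

\begin{theorem}\label{th:core}
Let $X\to Z$ be weakly compact and let $\pi\colon W\to X$ be an extension with $W<_ZX$. Then $\pi$ is weakly split.
\end{theorem}

\begin{proof}
Let $\nu\in\cS(X,W)$ be a joining over $Z$, with operator $T\colon L^2(W)\to L^2(X)$. The operator $Jf=f\circ\pi$ belongs to $\cS(W,X)$, so $R=TJ$ belongs to $\cS(X,X)$. For real $f$ we have $\langle Rf,f\rangle=\int f(x)f(\pi w)\,d\nu$. Hence $Rf=f$ if and only if $f(x)=f(\pi w)$ holds $\nu$-almost everywhere. The fixed space of $R$ is therefore $L^2(Z')$ for a factor $Z'$ between $X$ and $Z$. Let $Q$ be the orthogonal projection onto it.

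By the mean ergodic theorem and Lemma~\ref{l:semigroup},
\[
QT=\lim_n\frac1n\sum_{i<n}R^iT\in\cS(X,W).
\]
For $f\in L^2(W)$ and $e\in L^2(Z')$,
\[
\langle QTf,e\rangle=\int f(w)e(x)\,d\nu=\int f(w)e(\pi w)\,d\mu .
\]
Thus $QTf=\E(f\mid Z')$. In other words, the first projection $X\times_{Z'}W\to X$ is weakly split.

By Proposition~\ref{p:permanence}(i), there are kernels $k_m$ witnessing that $X\to Z'$ is weakly compact. The density $h_m(x,w)=k_m(x,\pi w)$ on $X\times_{Z'}W$ has both marginals equal to $\mu$, and $\delta_1(h_m)=\delta_1(k_m)\to0$. Apply Lemma~\ref{l:tilt} to $h_m$, and let $\phi_m\colon X\times I\to W$ be the second coordinate of $\tau_n$, with $n$ large in terms of $m$. By items (i) and (iii) of that lemma, the $\phi_m$ preserve the measure and are asymptotically equivariant.

The law of $(x,\phi_m(x,\omega))$ is $h_m$. Since $x\sim\pi w$ under $h_m$, these laws converge to the law of $(\pi w,w)$. By Lemma~\ref{l:limit}, that joining is in $\cS(X,W)$, which means that $\pi$ is weakly split.
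\end{proof}

We can now prove the main rigidity result over an arbitrary base.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be extensions of $Z$, with $X\to Z$ weakly compact. Let $\nu\in\cS(Y,X)$ be a joining over $Z$, and put $W=(Y\times X,\nu)$.
\begin{enumerate}
\item The extension $W\to Y$ is approximately trivial, and $X$ is an approximate factor of $Y\times I$.
\item Suppose also that $Y\to Z$ is weakly compact and that $Y<_ZX$. Then $W\to X$ is approximately trivial too, and $X\times I$ and $Y\times I$ are approximately conjugate over $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The extension $W\to Y$ is weakly split by assumption, and it is weakly compact by Proposition~\ref{p:permanence}(i). Theorem~\ref{th:i:structure} gives isomorphisms $Y\times I\to W\times I$ of small defect, which we compose with the projection to $X$.

(ii) We have $W<_ZY<_ZX$, so $W\to X$ is weakly split by Theorem~\ref{th:core}. It is weakly compact by Proposition~\ref{p:permanence}(i), hence approximately trivial. Now compose isomorphisms $Y\times I\to W\times I\to X\times I$ of small defect.
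\end{proof}

Theorem~\ref{th:i:factor} follows by taking $Z$ trivial and using Lemma~\ref{l:semigroup}. Its converse direction holds because measure-preserving maps whose defects tend to $0$ are asymptotically equivariant.

As an application, every weak equivalence class has an analogue of the maximal distal factor.

\begin{cor}
Let $Y$ be a system of a countable group $\Gamma$. There is a weakly compact approximate factor $X$ of $Y\times I$ that weakly contains all weakly compact systems $X'<_wY\times I$. Up to approximate conjugacy, $X\times I$ depends only on the weak equivalence class of $Y$.
\end{cor}

\begin{proof}
The laws of the finite-valued processes occurring in such systems $X'$ form a separable space. Choose systems $X_1,X_2,\dots$ among the $X'$ that realize a dense set of them, and joinings $\nu_i\in\cS(Y,X_i)$. The relatively independent joining of the $\nu_i$ over $Y$ is weakly split, as one sees by using a separate coordinate of $I^\N$ for each $i$. Let $X$ be its factor generated by the $X_i$. It is weakly compact by Proposition~\ref{p:permanence}(ii), and both assertions follow from Theorem~\ref{th:main}.
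\end{proof}

Finally, we show how exact rigidity reappears under strong ergodicity. Recall that $Y$ is \emph{strongly ergodic} if $\delta(1_{A_n})\to0$ implies $\mu(A_n)(1-\mu(A_n))\to0$.

\begin{lemma}\label{l:se}
Let $Y$ be strongly ergodic and let $\pi\colon W\to Y$ be approximately trivial. Then $W=Y\times S$, where $S$ is the factor of invariant sets of $W$.
\end{lemma}

\begin{proof}
Since $Y$ is ergodic, it is independent of $S$. We must show that the two factors generate $W$. Let $(\sigma_m)$ and $(\lambda_n)$ be given by Theorem~\ref{th:i:structure}, and let $0<\eps<1/3$. Choose $\beta>0$ such that no $A\subseteq Y$ with $\delta(1_A)<\beta$ has measure in $[\eps,1-\eps]$. A countably valued function $f$ on $Y$ with $\delta(f)<\beta$ then has a level set of measure greater than $1-\eps$. So $\mu\{f\circ g\ne f\}<2\eps$ for all $g$.

Let $\lambda\colon W\to\N$ satisfy $\delta(\lambda)<\beta\eps$. For large $m$, we have $\delta(\lambda\sigma_m)<\beta\eps$. By Markov's inequality in the coordinate $I$, it follows that $\mu\{\lambda\sigma_m\circ g\ne\lambda\sigma_m\}<3\eps$ for all $g$. In the limit, $\mu\{\lambda\circ g\ne\lambda\}\le3\eps$ for almost all $g$, and hence for all $g$ by continuity.

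Consider the vector $\zeta(w)=e_{\lambda(w)}$ in $L^2(W;\ell^2)$. The element $\zeta'$ of least norm in the closed convex hull of its orbit is invariant, and $\|\zeta-\zeta'\|_2^2\le6\eps$. So, outside a set of measure $24\eps$, the value $\lambda(w)$ is the only coordinate at which $\zeta'(w)$ exceeds $1/2$. Thus $\lambda$ agrees with an invariant function outside a set of measure $24\eps$.

Choose $N$ with $\sum_{n\ge N}\delta(\lambda_n)<\beta\eps$. Any Borel subset of $W$ is within $\eps$ of a set determined by $\pi$ and $\lambda=(\lambda_N,\dots,\lambda_{N'})$, for some $N'$. It is therefore within $25\eps$ of the factor generated by $Y$ and $S$.
\end{proof}

For distal systems of countable groups, the next statement is due to Ioana and Tucker-Drob~\cite{ITD} and to Ibarluc\'ia and Tsankov~\cite{IT}.

\begin{cor}\label{c:se}
Let $X$ be ergodic and weakly compact, let $Y$ be strongly ergodic, and suppose that $X<_wY\times I$. Then $X$ is a factor of $Y$. If moreover $Y$ is weakly compact and $Y<_wX\times I$, then every $\nu\in\cS(Y,X)$ is an average of graphs of isomorphisms. In that case $X\cong Y$, and every factor map $Y\to X$ is invertible.
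\end{cor}

\begin{proof}
By Theorem~\ref{th:main} and Lemma~\ref{l:se}, the joining $W=(Y\times X,\nu)$ equals $Y\times S$. Its projection to $X$ yields equivariant maps $p_s\colon Y\to X$ for $s\in S$. Their image measures are invariant and average to the ergodic measure of $X$, so almost every $p_s$ is a factor map. In particular, $X$ is strongly ergodic. Under the additional hypotheses we also get $W=X\times S$, so almost every $p_s$ is invertible. For the last claim, note that the graph of a factor map belongs to $\cS(Y,X)$.
\end{proof}

\section{Elementary equivalence}\label{sec:logic}

Now $\Gamma$ is countable. As in \cite{IT}, we view a system as a metric structure: its measure algebra, with a function symbol for each $\gamma\in\Gamma$. We refer to \cite{BBHU} for continuous logic.

An isomorphism of measure spaces $\theta$ preserves the Boolean operations and the measure. It commutes with the symbol $\gamma$ up to the uniform error $\mu\{\theta\gamma\ne\gamma\theta\}$. By induction on formulas, it changes the value of a given formula by an amount that tends to $0$ with $\delta(\theta)$, uniformly in the arguments. This proves the following.

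\begin{lemma}\label{l:types}
Approximately conjugate systems are elementarily equivalent. If $W\to Y$ is approximately trivial, then every tuple from $Y$ has the same type in $Y\times I$ as in $W\times I$.
\end{lemma}

\begin{fact}[Ben Yaacov--Ibarluc\'ia--Tsankov]\label{f:BIT}
If $X$ is ergodic but not strongly ergodic, then the inclusion of its measure algebra in that of $X\times I$ is elementary.
\end{fact}

This combines four results of \cite{BIT}, all stated in its introduction. The inclusion preserves affine formulas, by the \L o\'s theorem for direct integrals. The affine theory of $X$ is a Poulsen theory. All models of a complete Poulsen theory have the convex realization property. Lastly, affine extensions between structures with that property are elementary.

We can now show that, in weakly compact systems, existential types determine complete types.

\begin{theorem}\label{th:types}
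Let $X$ and $Y$ be weakly equivalent, ergodic, weakly compact systems, and let $\bar a$ and $\bar b$ be finite tuples from their measure algebras. Suppose that every existential condition satisfied by $\bar a$ in $X$ is satisfied by $\bar b$ in $Y$. Then $\operatorname{tp}^X(\bar a)=\operatorname{tp}^Y(\bar b)$.
\end{theorem}

\begin{proof}
The hypothesis lets us simulate any finite partition of $X$ in $Y$, with $\bar b$ in the role of $\bar a$. This gives an asymptotically equivariant sequence $\phi_n\colon Y\times I\to X$ with $\phi_n^{-1}\bar a\to\bar b\times I$. By Lemma~\ref{l:limit}, there is $\nu\in\cS(Y,X)$ such that $\bar a=\bar b$ in $W=(Y\times X,\nu)$. By Theorem~\ref{th:main}(ii) and Lemma~\ref{l:types},
\[
\operatorname{tp}^{X\times I}(\bar a)=\operatorname{tp}^{W\times I}(\bar a)=\operatorname{tp}^{W\times I}(\bar b)=\operatorname{tp}^{Y\times I}(\bar b).
\]
Strong ergodicity is an invariant of weak equivalence. If neither system is strongly ergodic, we conclude by Fact~\ref{f:BIT}. If both are, then $\nu$ is an average of graphs of isomorphisms by Corollary~\ref{c:se}, and almost all of these match $\bar a$ with $\bar b$.
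\end{proof}

Existential conditions pass from a factor to its extensions, so the second assertion of Theorem~\ref{th:i:core} follows.

\begin{proof}[Proof of Theorem~\ref{th:i:equiv}]
By Proposition~\ref{p:distal}, it suffices to treat weakly compact systems. Theorem~\ref{th:types} for empty tuples gives (i)$\Rightarrow$(ii), and the converse is trivial. Theorem~\ref{th:main} gives (i)$\Rightarrow$(iii).

Assume (iii). Then $X<_wY\times I$ and $Y<_wX\times I$. If one of the systems is strongly ergodic, they are isomorphic by Corollary~\ref{c:se}. Otherwise $X\equiv X\times I\equiv Y\times I\equiv Y$, by Fact~\ref{f:BIT} and Lemma~\ref{l:types}. In both cases (ii) holds.
\end{proof}

\begin{cor}
An ergodic, weakly compact system $X$ that weakly contains every $\Gamma$-system is existentially closed.
\end{cor}

\begin{proof}
It is enough to consider separable extensions $W\to X$, and these are weakly split by Theorem~\ref{th:core}. So an existential condition over $X$ that holds in $W$ holds in $X\times I$. Since $I<_wX$, the system $X$ is not strongly ergodic, and Fact~\ref{f:BIT} applies.
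\end{proof}

\section{Groups with property MD}\label{sec:MD}

A finitely generated, residually finite group $\Gamma$ has \emph{property MD} if every $\Gamma$-system is weakly contained in $\widehat\Gamma\times I$, where $\Gamma$ acts on its profinite completion by translations. Free groups \cite{Ke2} and surface groups \cite{BTD} are examples. The following contains Theorem~\ref{th:i:MD}.

\begin{theorem}
Let $\Gamma$ have property MD. For a $\Gamma$-system $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is weakly compact.
\item $X$ is an approximate factor of $Y\times I$ whenever $X<_wY\times I$.
\item $X$ is an approximate factor of $\widehat\Gamma\times I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{th:i:factor}, and (ii)$\Rightarrow$(iii) follows from property MD. The system $\widehat\Gamma\times I$ is weakly compact by Propositions~\ref{p:distal} and~\ref{p:permanence}(ii). So (iii)$\Rightarrow$(i) follows from Proposition~\ref{p:permanence}(iii).
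\end{proof}

\appendix

\section{The trivial factor is necessary}\label{sec:example}

\begin{prop}
The group $\mathrm{SL}_3(\Z)*\Z$ has two ergodic profinite systems that are weakly equivalent but not approximately conjugate.
\end{prop}

\begin{proof}
Write $\Lambda=\mathrm{SL}_3(\Z)$ and let $t$ generate the other free factor. Let $p_n$ be the $n$-th prime. On a set $S_n$ of size $p_n^2+p_n+1$, fix two actions $\alpha^0_n$ and $\alpha^1_n$ of $\Lambda$, isomorphic to its actions on the points and on the lines of the projective plane over $\mathbf F_{p_n}$. They are not isomorphic, since the stabilizer of a point fixes no line. Let $X=\Z_2\times\prod_nS_n$, where $\Z_2$ denotes the $2$-adic integers, with the action
\[
t(h,s)=(h+1,s),\qquad\gamma(h,s)=\big(h,(\alpha_n^{h_n}(\gamma)s_n)_n\big)\quad(\gamma\in\Lambda).
\]
Here $h_n$ is the $n$-th binary digit of $h$. Let $Y=X\times\Z_3$, where $t$ adds $1$ to the $3$-adic coordinate $c$ and $\Lambda$ fixes it. Both systems are profinite.

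The group $\Lambda$ surjects onto every finite product of the groups $\mathrm{SL}_3(\mathbf F_{p_n})$. So its ergodic components are the fibers of $h$ in $X$ and the fibers of $(h,c)$ in $Y$, and both systems are ergodic. In each component, the sets invariant under the congruence subgroup of level $p_n$ form the factor $\alpha^{h_n}_n$. Hence the isomorphism type of a component determines $h$.

Clearly $X<_wY$. For the converse, fix $N$, reduce $h$ to an integer in $[0,2^M)$, and reduce that integer modulo $3^N$. The resulting function is $\Lambda$-invariant, and $t$ increases it by $1$ outside a set of measure $2^{-M}$. As $M\to\infty$, it becomes uniform and independent of any given finite factor of $X$. It therefore simulates $c\bmod3^N$, and $Y<_wX$.

Suppose that $X$ and $Y$ are approximately conjugate. We use a standard property (T) argument; compare \cite{Hj,AP}. Identify the two spaces by an isomorphism of small defect, and let $R$ be the equivalence relation generated by the two actions of $\Lambda$, with its natural $\sigma$-finite measure. Let $\Lambda$ act on $R$ using one action in each coordinate. The indicator of the diagonal $\Delta$ is almost invariant in $L^2(R)$, so it is close to an invariant vector $\zeta$. The invariant set $F=\{|\zeta|>1/2\}$ then differs from $\Delta$ by a set of small measure. The points of $F$ that are alone in their row and in their column form the graph of a $\Lambda$-isomorphism between non-null invariant subsets of $Y$ and $X$.

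This isomorphism induces an injection of ergodic components that preserves their isomorphism types. So $(h,c)\mapsto h$ is injective on a non-null subset of $\Z_2\times\Z_3$, contradicting Fubini's theorem.
\end{proof}

\end{document}
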